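\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\sw}{\mathrm{sw}}

\title{The Price of Strategyproofness in Participatory Budgeting\\ with Ranked Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In participatory budgeting, voters rank $m$ projects with different costs, and a randomized rule selects a set of projects that fits into a budget. The distortion of a rule is the worst-case ratio between the optimal social welfare and the expected welfare of the selected set. In single-winner elections, strategyproofness raises the optimal distortion only from $\Theta(\sqrt m)$ to $\Theta(\sqrt{m\log m})$, and earlier work suggested that it is similarly cheap in participatory budgeting. We show that this is not so. For additive unit-sum utilities, the optimal distortion of strategyproof rules is $\Theta(m^{2/3})$, whereas manipulable rules are known to achieve $O(\sqrt m\log m)$. The result holds for rankings by value and for rankings by value for money. Our lower bound needs only two different costs and remains valid if the budget merely has to be met in expectation. The matching rule runs in polynomial time. More generally, if every project costs at least a $1/\kappa$ fraction of the budget and $\kappa\ge\log^2m$, then the optimal distortion is $\Theta(\min\{\sqrt{m\kappa},m^{2/3}\})$.
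\end{abstract}

\noindent\textbf{Keywords:} Participatory Budgeting; Randomized Social Choice; Strategyproofness; Distortion

\section{Introduction}

Many cities let their residents decide which public projects are paid for from a common budget (see, e.g., \cite{AS21,GKSA19}). Residents cannot be expected to put a number on every project, so they are asked for simpler ballots, such as rankings. The resulting loss is commonly measured by the \emph{distortion} of a rule. This is the worst-case ratio between the best achievable social welfare and the welfare that the rule obtains from the ballots alone \cite{PR06,BCH+15,AFSV21}. Benad\`e et al.\ \cite{BNPS21} introduced this measure to participatory budgeting. They showed that randomized rules achieve distortion $O(\sqrt m\log m)$ for $m$ projects when voters rank the projects by value or by value for money.

Such guarantees presuppose sincere ballots. It is therefore natural to ask which distortion can be achieved by \emph{strategyproof} rules, under which no voter can raise her expected utility by misreporting. For single-winner elections, the answer is known. The optimal distortion of arbitrary rules is $\Theta(\sqrt m)$ \cite{BCH+15,EKPS24}. Bhaskar, Dani, and Ghosh \cite{BDG18} proved that the optimal distortion of strategyproof rules is $\Theta(\sqrt{m\log m})$, which is attained by the harmonic rule of Boutilier et al.\ \cite{BCH+15}. They also report a truthful rule with distortion $O(\sqrt m\log m)$ for candidates with arbitrary costs. To our knowledge, the best lower bound for this case has been the single-winner bound. These results suggest that strategyproofness is almost free in participatory budgeting and that only a factor of $\sqrt{\log m}$ remains to be determined.

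We determine the optimal distortion of strategyproof rules in the model of Benad\`e et al., where utilities are additive and each project is funded at most once. It turns out to be polynomially larger than $\sqrt m$. With the budget normalized to $1$ and $n$ denoting the number of voters, our results read as follows. Each of them holds for both ranking formats.

\begin{itemize}
\item Let $m\ge15$, let $k\le m^{1/3}$ be a positive integer, and let $n\ge\sqrt{mk}$. There is a cost function with values in $\{1,1/k\}$ for which every strategyproof rule has distortion at least $\sqrt{mk}/46$.
\item For every cost function and every $n$, some strategyproof polynomial-time rule has distortion $O(m^{2/3})$. If all costs are at least $1/\kappa$ and $\kappa\ge\log^2m$, its distortion is also $O(\sqrt{m\kappa})$.
\item Hence, for $n\ge m^{2/3}$, the optimal distortion of strategyproof rules is $\Theta(m^{2/3})$.
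\end{itemize}

The first statement shows that strategyproofness worsens the optimal distortion by a factor of $\Omega(m^{1/6}/\log m)$. In particular, the guarantee reported in \cite{BDG18} cannot hold in the model studied here. Remark~\ref{rem:repeat} explains why it matters how repeated selections and sets of projects are valued. The second statement shows that our lower bound is tight, without any logarithmic gap. The two bounds also locate the source of the loss: it grows with the number of cheap projects that fit into the budget until this number reaches $m^{1/3}$.

The reason for the lower bound is a form of free riding. A voter's $1/n$ share of the budget would buy a project of cost $1/k$ with probability $k/n$. A strategyproof rule, however, has to give a voter almost the same influence on a project when she is its only supporter as when it already has many supporters. Since no project can be funded with probability above $1$, this influence is only about $1/n$. Free riding is a known obstacle to proportional representation in approval-based elections \cite{Pet18}; here, it limits the social welfare of randomized rules.

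\section{The model}

Let $N=\{1,\dots,n\}$ be a set of voters and let $A$ be a set of $m$ projects. Each project $x$ has a publicly known \emph{cost} $c(x)\in(0,1]$. A set of projects is \emph{feasible} if its total cost is at most $1$. Each voter $i$ has a private \emph{utility function} $u_i\colon A\to\mathbb R_{\ge0}$ with $\sum_{x\in A}u_i(x)=1$, and her utility for a set $S$ is $u_i(S)=\sum_{x\in S}u_i(x)$. We extend all functions on $A$ to sets in this additive way.

Voters submit \emph{rankings}, i.e., strict linear orders on $A$. To treat both ballot formats at once, we use a weight function $\omega$. For \emph{rankings by value}, $\omega(x)=1$ for all $x$. For \emph{rankings by value for money}, $\omega(x)=c(x)$. A ranking $\succ$ is \emph{consistent} with a utility function $u$ if $x\succ y$ implies $u(x)/\omega(x)\ge u(y)/\omega(y)$. Throughout the paper, either one of the two formats is fixed. A \emph{profile} $R=(\succ_1,\dots,\succ_n)$ lists the rankings of all voters, and it is \emph{unanimous} if these rankings coincide.

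Given $N$, $A$, and $c$, a \emph{rule} $f$ maps every profile to a lottery over the feasible sets. We write $f(R,x)$ for the probability that project $x$ is funded in the profile $R$. Thus, $f(R,U)$ is the expected number of funded projects in $U$, and every rule satisfies
\begin{equation}\label{eq:feas}
0\le f(R,x)\le1\quad\text{for all }x\in A\qquad\text{and}\qquad\sum_{x\in A}c(x)f(R,x)\le1.
\end{equation}
A rule is \emph{anonymous} if its funding probabilities do not change when the voters are permuted. It is \emph{cost-neutral} if $f(\sigma(R),\sigma(x))=f(R,x)$ for all profiles $R$, projects $x$, and permutations $\sigma$ of $A$ that preserve costs. Here, $\sigma(R)$ arises from $R$ by renaming the projects according to $\sigma$. These two conditions only serve as tools in the proofs. Our theorems do not assume them.

\subsection{Strategyproofness and Transfers}

A rule $f$ is \emph{strategyproof} if
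\[
\sum_{x\in A}u(x)f(R,x)\ \ge\ \sum_{x\in A}u(x)f(R',x)
\]
for all voters $i$, all profiles $R$ and $R'$ that differ only in the ranking of $i$, and all utility functions $u$ with which her ranking in $R$ is consistent.\footnote{By continuity, the same notion results if we only consider utility functions for which the ratios $u(x)/\omega(x)$ are pairwise distinct.} This notion is also called truthfulness in expectation. Mixtures of strategyproof rules are strategyproof.

It is convenient to work with the \emph{weighted funding probabilities} $g(R,x)=\omega(x)f(R,x)$. A \emph{prefix} of a ranking is the set of its $r$ highest projects, for some $r\in\{0,\dots,m\}$. The following lemma is the usual reformulation of strategyproofness in terms of stochastic dominance.

\begin{lemma}\label{lem:prefix}
A rule is strategyproof if and only if $g(R,U)\ge g(R',U)$ for all voters $i$, all profiles $R$ and $R'$ that differ only in the ranking of $i$, and all prefixes $U$ of her ranking in $R$.
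\end{lemma}

Gibbard \cite{Gib77} showed that strategyproof single-winner rules are localized and non-perverse. These properties carry over to $g$.

\begin{lemma}\label{lem:swap}
Let $f$ be strategyproof. Suppose that some voter ranks $y$ immediately above $x$ in $R$, and let $R'$ be the profile in which she swaps these two projects. Then $g(R',z)=g(R,z)$ for all $z\notin\{x,y\}$, and
\[
g(R',x)-g(R,x)\ =\ g(R,y)-g(R',y)\ \ge\ 0.
\]
\end{lemma}

We call the amount $g(R',x)-g(R,x)$ the \emph{transfer} caused by the swap.

\subsection{Distortion}

The \emph{social welfare} of a project $x$ is $\sw(x)=\frac1n\sum_{i\in N}u_i(x)$, so $\sw(A)=1$. The \emph{distortion} of a rule $f$ is the supremum of
\[
\frac{\max\{\sw(S)\colon S\text{ is feasible}\}}{\sum_{x\in A}f(R,x)\,\sw(x)}
\]
over all utility functions $u_1,\dots,u_n$ and all profiles $R$ that are consistent with them. The \emph{optimal distortion} of a class of rules is the least distortion attainable in this class for a worst-case cost function. The following result is our point of comparison. It is not used in any proof.

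\begin{theorem}[Benad\`e et al.\ \cite{BNPS21}]\label{thm:BNPS}
For both ranking formats and every cost function, there is a rule with distortion $O(\sqrt m\log m)$.
\end{theorem}

Table~\ref{tab:overview} places our main result next to the known bounds.

\begin{table}[t]
\centering
\caption{Optimal distortion for ranked ballots and sufficiently many voters.}
\label{tab:overview}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
Costs & All rules & Strategyproof rules\\
\midrule
All equal to $1$ & $\Theta(\sqrt m)$ \cite{BCH+15,EKPS24} & $\Theta(\sqrt{m\log m})$ \cite{BDG18}\\
Arbitrary & $O(\sqrt m\log m)$ \cite{BNPS21} & $\Theta(m^{2/3})$ (Corollary~\ref{cor:main})\\
\bottomrule
\end{tabular}
\end{table}

\section{Results}

We first bound the influence that a single voter can have on a project under a strategyproof rule, and we derive our lower bound from this (Section~\ref{sec:lower}). We then construct a strategyproof rule that matches the lower bound up to a constant factor (Section~\ref{sec:upper}). The theorems are proved in this section. For the lemmas, we give the main idea here and a complete proof in the appendix.

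\subsection{The Lower Bound}\label{sec:lower}

We begin by reducing the problem to symmetric rules and to a convenient number of voters.

\begin{lemma}\label{lem:sym}
Fix a cost function and let $1\le\ell\le n$. If there is a strategyproof rule for $n$ voters with distortion at most $D$, then there is a strategyproof, anonymous, and cost-neutral rule for $\ell$ voters with distortion at most $2D$.
\end{lemma}

To pass from $n$ to $\ell$ voters, we replace each voter with roughly $n/\ell$ copies. To obtain the symmetries, we average over all renamings of the voters and of equally expensive projects. This averaging technique is used for single-winner rules by Filos-Ratsikas and Miltersen \cite{FM14} and by Brandt, Lederer, and Romen \cite[Lemma~2]{BLR22}.

Next, we study how the transfer caused by a swap depends on the other voters. For distinct projects $x$ and $y$, an \emph{$(x,y)$-ranking} is a ranking that places $y$ immediately above $x$.

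\begin{lemma}\label{lem:transfer}
Let $f$ be a strategyproof and anonymous rule for $n$ voters, and let $x\neq y$.
\begin{enumerate}[label=(\roman*)]
\item If a voter with an $(x,y)$-ranking $\succ$ swaps $x$ and $y$, the transfer depends only on $\succ$ and on the number $t$ of other voters who rank $x$ above $y$. We denote it by $\tau_{xy}(\succ,t)$.
\item Let $\mu_{xy}$ be the minimum of $\tau_{xy}(\succ,0)$ over all $(x,y)$-rankings $\succ$. Then
\[
\tau_{xy}(\succ,0)\ \le\ \tau_{xy}(\succ,t)+\mu_{xy}
\]
for all $(x,y)$-rankings $\succ$ and all $t\in\{0,\dots,n-1\}$.
\end{enumerate}
\end{lemma}

The idea is that $\tau_{xy}(\succ,t)$ is the sum of a term that depends only on $\succ$ and a term that depends only on $t$. These terms correspond to the unilaterals and duples of Gibbard \cite{Gib77} and to the point voting and supporting size rules of Barber\`a \cite{Bar79}. We give a short direct proof. Part~(ii) says that the first voter to make a swap has at most $\mu_{xy}$ more influence than any later voter. Combined with the fact that funding probabilities are at most $1$, this yields our key lemma.

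\begin{lemma}\label{lem:influence}
Let $f$ be a strategyproof and anonymous rule for $n$ voters. Let $R$ be a unanimous profile, and let $R'$ arise from $R$ when one voter moves a project $x$ to the top of her ranking. Then
\[
f(R',x)\ \le\ f(R,x)+\frac1n+\frac1{\omega(x)}\sum_{y\ne x}\mu_{xy}.
\]
\end{lemma}

For the proof, we let all $n$ voters move $x$ to the top, one after the other. Together, they raise its funding probability by at most $1$. By Lemma~\ref{lem:transfer}, the contribution of the first voter exceeds the average contribution by at most the last term in the inequality.

It remains to find a cost function for which this last term is small. Let $m\ge15$, $h=\lfloor m/4\rfloor$, and $k\in\{1,\dots,h\}$. We partition $A$ into a set $C$ of $2h$ \emph{cheap} projects with cost $1/k$ and a set $E$ of $m-2h$ \emph{expensive} projects with cost $1$, and we denote this cost function by $c_k$. Note that $h\ge m/5$ and $|E|\ge m/2$. By \eqref{eq:feas}, every rule for $c_k$ satisfies
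\begin{equation}\label{eq:budget}
f(R,E)\le1\qquad\text{and}\qquad f(R,C)\le k.
\end{equation}

\begin{lemma}\label{lem:small}
Let $f$ be a strategyproof, anonymous, and cost-neutral rule for $c_k$, and let $x\in C$.
\begin{enumerate}[label=(\roman*)]
\item It holds that $\frac1{\omega(x)}\sum_{y\ne x}\mu_{xy}\le\frac{5k}{2h}$.
\item If $R$ is a unanimous profile in which $E$ is ranked above $C$ and $x$ is one of the last $h$ projects, then $f(R,x)\le\frac kh$.
\end{enumerate}
\end{lemma}

For part~(i), we let one voter move a large block of projects past another large block. This takes $\Omega(m^2)$ swaps, and the transfers of all these swaps are taken from the upper block. Since \eqref{eq:budget} limits what this block can give up, each $\mu_{xy}$ must be small. Part~(ii) holds because the funding probabilities of the cheap projects are non-increasing along a unanimous ranking.

We can now prove the lower bound.

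\begin{theorem}\label{thm:lower}
Let $m\ge15$, let $k\le m^{1/3}$ be a positive integer, and let $n\ge\sqrt{mk}$. For both ranking formats, every strategyproof rule for $n$ voters and the cost function $c_k$ has distortion at least $\sqrt{mk}/46$.
\end{theorem}

\begin{proof}
We have $k\le m^{1/3}\le m/5\le h$, so $c_k$ is well defined. We first analyze symmetric rules and then remove the symmetry assumptions.\medskip

\noindent\textbf{Claim 1: If a strategyproof, anonymous, and cost-neutral rule $f$ for $c_k$ and $\ell\ge k$ voters has distortion $D$, then}
\begin{equation}\label{eq:main}
\frac1D\ \le\ \frac1\ell+\frac{18k}m+\frac{2\ell}{km}.
\end{equation}

Fix a ranking $\succ$ that places $E$ above $C$, and let $x_1,\dots,x_k$ be its last $k$ projects. In the profile $R^*$, each voter $i\le k$ reports the ranking obtained from $\succ$ by moving $x_i$ to the top. All other voters report $\succ$.

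Consider some $i\le k$, and let $R^i$ be the profile in which voter $i$ votes as in $R^*$ and everybody else reports $\succ$. Lemmas~\ref{lem:influence} and~\ref{lem:small} show that
\[
f(R^i,x_i)\ \le\ \frac kh+\frac1\ell+\frac{5k}{2h}\ \le\ \frac1\ell+\frac{18k}m,
\]
where we use $h\ge m/5$. To get from $R^i$ to $R^*$, each voter $j\le k$ with $j\neq i$ moves $x_j$ to the top by adjacent swaps. Each such swap either does not involve $x_i$ or moves $x_i$ down. Hence, $f(R^*,x_i)\le f(R^i,x_i)$ by Lemma~\ref{lem:swap}.

Next, we specify the utilities. Each voter $i\le k$ has utility $1$ for $x_i$ and $0$ for all other projects. Each remaining voter has utility $1/|E|$ for every expensive project and $0$ for every cheap project. The profile $R^*$ is consistent with these utilities in both formats. We have $\sw(x_i)=1/\ell$ for $i\le k$ and $\sw(y)\le1/|E|\le2/m$ for $y\in E$. All other projects have social welfare $0$.

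The set $\{x_1,\dots,x_k\}$ is feasible and has social welfare $k/\ell$. By \eqref{eq:budget}, the expected social welfare of $f$ in $R^*$ is at most
\[
\frac k\ell\left(\frac1\ell+\frac{18k}m\right)+\frac2m.
\]
Dividing by $k/\ell$ proves \eqref{eq:main}.\medskip

\noindent\textbf{Claim 2: Every strategyproof rule for $c_k$ and $n\ge\sqrt{mk}$ voters has distortion at least $\sqrt{mk}/46$.}

Suppose that such a rule has finite distortion $D$, and let $\ell=\lceil\sqrt{mk}\,\rceil$. Then $k\le\ell\le n$ and $\ell\le2\sqrt{mk}$. Lemma~\ref{lem:sym} provides a strategyproof, anonymous, and cost-neutral rule for $\ell$ voters with distortion at most $2D$. Moreover, $k^3\le m$ implies that $k/m\le1/\sqrt{mk}$. Claim~1 thus yields
\[
\frac1{2D}\ \le\ \frac1{\sqrt{mk}}+\frac{18}{\sqrt{mk}}+\frac4{\sqrt{mk}}\ =\ \frac{23}{\sqrt{mk}}.\qedhere
\]
\end{proof}

\begin{remark}
The proof only uses the constraints \eqref{eq:feas} on the funding probabilities. Theorem~\ref{thm:lower} therefore also applies to rules that may select infeasible sets, as long as their expected cost is at most $1$.
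\end{remark}

\begin{remark}\label{rem:repeat}
It is essential that utilities are additive and that no project counts twice. Suppose that all projects cost $1/k$. A natural rule draws $k$ times independently from the lottery $q$ of a strategyproof single-winner rule and funds the projects drawn. This rule is strategyproof if a project that is drawn twice yields its utility twice. It is also strategyproof if voters only care about the best funded project, because a prefix $U$ is hit with probability $1-(1-q(U))^k$.

In our model, however, such rules can be manipulated. For instance, let $k=n=2$ and let each draw return the top project of a random voter. Suppose that both voters rank $a$ first and that voter $1$ has utility $0.6$ for $a$ and $0.4$ for $b$. If she votes sincerely, only $a$ is funded. If she ranks $b$ first, each of $a$ and $b$ is funded with probability $3/4$, and her expected utility rises from $0.6$ to $0.75$. Theorem~\ref{thm:lower} makes no claim about the two alternative conventions.
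\end{remark}

\subsection{A Matching Strategyproof Rule}\label{sec:upper}

Our rule combines two known ingredients: the harmonic scores of Boutilier et al.\ \cite{BCH+15} and the partition of the projects into cost classes by Benad\`e et al.\ \cite{BNPS21}. To rule out free riding, we let a \emph{single} random voter determine the funding probabilities of a whole cost class.

Let $H=\sum_{r=1}^m1/r$. For each power of two $k\in\{1,2,4,\dots\}$, define
\[
A_k=\left\{x\in A\colon\frac1{2k}<c(x)\le\frac1k\right\},\qquad M_k=\max\{k,H\},\qquad\theta_k(r)=\min\left\{1,\frac k{rH}\right\}.
\]
The \emph{class rule} $f_k$ funds only projects in $A_k$. If this set is non-empty, let $\omega_k=\min_{x\in A_k}\omega(x)$. The rule picks a voter uniformly at random. If $x$ is her $r$-th highest project in $A_k$, it funds $x$ with probability $\frac{\omega_k}{\omega(x)}\,\theta_k(r)$.

\begin{lemma}\label{lem:class}
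The class rule $f_k$ can be implemented in polynomial time by a lottery over feasible sets, and it is strategyproof. If $R$ is consistent with the voters' utilities and $S$ is feasible, then the expected social welfare of $f_k$ in $R$ is at least $\sw(S\cap A_k)^2/(8M_k)$.
\end{lemma}

The welfare bound holds because a voter has utility at most $2/r$ for her $r$-th highest project in $A_k$. Each project in $A_k$ is therefore funded with a probability that is at least a constant multiple of $\sw(x)\,k/M_k$. We obtain the upper bound by mixing the class rules with two rules that ignore the ballots.

\begin{theorem}\label{thm:upper}
Let $m\ge3$, suppose that all costs are at least $1/\kappa$, and let $L=\min\{\kappa,m^{1/3}\}$. For both ranking formats and every $n$, there is a strategyproof polynomial-time rule with distortion
\[
O\big(\sqrt{mL}+\sqrt{m\log m}\,\log\log m\big).
\]
In particular, its distortion is $O(m^{2/3})$.
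\end{theorem}

\begin{proof}
Let $K$ be the smallest power of two with $K>L$, so that $2\le K\le2L\le m$. Define $\mathcal K=\{1,2,4,\dots,K/2\}$ and $B=\{x\in A\colon c(x)\le1/K\}$. The set $B$ and the classes $A_k$ with $k\in\mathcal K$ partition $A$. Finally, let $Z=\sum_{k\in\mathcal K}\sqrt{M_k}$. Our rule takes each of the following actions with probability $1/3$.
\begin{enumerate}[label=(\alph*)]
\item Fund one project, chosen uniformly at random from $A$.
\item Fund a uniformly random subset of $B$ of size $\min\{K,|B|\}$.
\item Choose $k\in\mathcal K$ with probability $\sqrt{M_k}/Z$ and run $f_k$.
\end{enumerate}
Actions (a) and (b) return feasible sets and do not depend on the profile. By Lemma~\ref{lem:class}, the rule is thus feasible and strategyproof, and it runs in polynomial time.

Now fix utility functions, a consistent profile, and an optimal feasible set $S$. Let $W_0=\sw(S\cap B)$, $W_k=\sw(S\cap A_k)$ for $k\in\mathcal K$, and $W=\sum_{k\in\mathcal K}W_k$. Then $\sw(S)=W_0+W$.\medskip

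\noindent\textbf{Claim 1: Action (b) has expected social welfare at least $W_0/\sqrt{mL}$.}

If $L=\kappa$, then $1/K<1/\kappa$, so $B$ is empty and $W_0=0$. Otherwise, $L=m^{1/3}$, and every project in $B$ is funded with probability at least $K/m\ge m^{-2/3}=1/\sqrt{mL}$.\medskip

\noindent\textbf{Claim 2: The expected social welfare of actions (a) and (c) adds up to at least $W/(Z\sqrt{2m})$.}

Action (a) has expected social welfare $\sw(A)/m=1/m$. By Lemma~\ref{lem:class} and the Cauchy--Schwarz inequality, action (c) has expected social welfare at least
\[
\sum_{k\in\mathcal K}\frac{\sqrt{M_k}}Z\cdot\frac{W_k^2}{8M_k}\ =\ \frac1{8Z}\sum_{k\in\mathcal K}\frac{W_k^2}{\sqrt{M_k}}\ \ge\ \frac{W^2}{8Z^2}.
\]
The inequality of arithmetic and geometric means gives $\frac1m+\frac{W^2}{8Z^2}\ge\frac W{Z\sqrt{2m}}$, as claimed.\medskip

The two claims show that the distortion is at most $3\max\{\sqrt{mL},\,Z\sqrt{2m}\}$. At most $1+\log_2H$ powers of two are smaller than $H$, so
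\[
Z\ \le\ \sum_{k\in\mathcal K}\sqrt k+(1+\log_2H)\sqrt H\ \le\ \frac{\sqrt{2L}}{\sqrt2-1}+(1+\log_2H)\sqrt H.
\]
Since $H\le1+\ln m$, the theorem follows.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together determine the optimal distortion.

\begin{corollary}\label{cor:main}
Let $n\ge m^{2/3}$. For both ranking formats, the optimal distortion of strategyproof rules is $\Theta(m^{2/3})$. If only cost functions with values at least $1/\kappa$ are allowed and $\kappa\ge\log^2m$, then it is $\Theta(\min\{\sqrt{m\kappa},m^{2/3}\})$.
\end{corollary}

\begin{proof}
Let $L=\min\{\kappa,m^{1/3}\}$, where $\kappa=\infty$ for the first statement. Theorem~\ref{thm:lower} with $k=\lfloor L\rfloor\ge L/2$ gives a lower bound of $\Omega(\sqrt{mL})$. Theorem~\ref{thm:upper} gives an upper bound of $O(\sqrt{mL})$ because $\log m\,(\log\log m)^2=O(L)$.
\end{proof}

\begin{remark}
The lower bound needs at least two different costs. Suppose that every project costs $1/k$ for an integer $k\le m$, and let $W$ be the optimal social welfare. Consider the class rule for this $k$, defined on all of $A$. The proof of Lemma~\ref{lem:class} applies and shows that this rule is strategyproof and has expected social welfare at least $W^2/(8M_k)$. A uniformly random set of $k$ projects has expected social welfare $k/m$. The even mixture of these two rules therefore has distortion at most $\sqrt{8mM_k/k}=O(\sqrt{m\log m})$. The polynomial loss thus arises because the rule has to provide for cheap and for expensive projects at the same time.
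\end{remark}

\section{Conclusion}

We determined how much social welfare strategyproof rules can guarantee in participatory budgeting with ranked ballots and additive utilities. The optimal distortion is $\Theta(m^{2/3})$, both for rankings by value and for rankings by value for money. In view of Theorem~\ref{thm:BNPS}, strategyproofness has a polynomial price in this setting, although its price is only a factor of $\sqrt{\log m}$ in single-winner elections. Two different costs already cause this effect. An optimal rule is simple: it either ignores the ballots or consults a single random voter about a single cost class.

Our lower bound relies on the fact that ballots are rankings. We do not know whether a strategyproof rule can beat $m^{2/3}$ when voters report their entire utility functions. It would also be interesting to know how far strategyproofness has to be relaxed to recover a distortion close to $\sqrt m$.

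\begin{thebibliography}{99}

\bibitem{AFSV21} E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. In \emph{Proc.\ of IJCAI}, 2021.

\bibitem{AS21} H.~Aziz and N.~Shah. Participatory budgeting: Models and approaches. In \emph{Pathways Between Social Science and Computational Social Science}. Springer, 2021.

\bibitem{Bar79} S.~Barber\`a. Majority and positional voting in a probabilistic framework. \emph{Review of Economic Studies}, 46(2), 1979.

\bibitem{BNPS21} G.~Benad\`e, S.~Nath, A.~D. Procaccia, and N.~Shah. Preference elicitation for participatory budgeting. \emph{Management Science}, 67(5), 2021.

\bibitem{BDG18} U.~Bhaskar, V.~Dani, and A.~Ghosh. Truthful and near-optimal mechanisms for welfare maximization in multi-winner elections. In \emph{Proc.\ of AAAI}, 2018.

\bibitem{BCH+15} C.~Boutilier, I.~Caragiannis, S.~Haber, T.~Lu, A.~D. Procaccia, and O.~Sheffet. Optimal social choice functions: A utilitarian view. \emph{Artificial Intelligence}, 227, 2015.

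\bibitem{BLR22} F.~Brandt, P.~Lederer, and R.~Romen. Relaxed notions of Condorcet-consistency and efficiency for strategyproof social decision schemes. In \emph{Proc.\ of AAMAS}, 2022.

\bibitem{EKPS24} S.~Ebadian, A.~Kahng, D.~Peters, and N.~Shah. Optimized distortion and proportional fairness in voting. \emph{ACM Transactions on Economics and Computation}, 12(1), 2024.

\bibitem{FM14} A.~Filos-Ratsikas and P.~B. Miltersen. Truthful approximations to range voting. In \emph{Proc.\ of WINE}, 2014.

\bibitem{Gib77} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 45(3), 1977.

\bibitem{GKSA19} A.~Goel, A.~K. Krishnaswamy, S.~Sakshuwong, and T.~Aitamurto. Knapsack voting for participatory budgeting. \emph{ACM Transactions on Economics and Computation}, 7(2), 2019.

\bibitem{Mad49} W.~G. Madow. On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics}, 20(3), 1949.

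\bibitem{Pet18} D.~Peters. Proportionality and strategyproofness in multiwinner elections. In \emph{Proc.\ of AAMAS}, 2018.

\bibitem{PR06} A.~D. Procaccia and J.~S. Rosenschein. The distortion of cardinal preferences in voting. In \emph{Proc.\ of CIA}, 2006.

\end{thebibliography}

\section*{Appendix: Omitted Proofs}

This appendix contains the proofs of all lemmas. We start with the two basic facts about strategyproofness.

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Let $z_1\succ_i\dots\succ_iz_m$ be the ranking of voter $i$ in $R$, and let $U_r=\{z_1,\dots,z_r\}$.

First, suppose that $f$ is strategyproof, and let $r\ge1$. Define $u(x)=\omega(x)/\omega(U_r)$ for $x\in U_r$ and $u(x)=0$ otherwise. The ranking $\succ_i$ is consistent with $u$, and the expected utility under $u$ in any profile $Q$ is $g(Q,U_r)/\omega(U_r)$. Hence, $g(R,U_r)\ge g(R',U_r)$.

Conversely, let $\succ_i$ be consistent with some utility function $u$. Set $v_r=u(z_r)/\omega(z_r)$ and $v_{m+1}=0$. Then $v_1\ge\dots\ge v_{m+1}$, and for every profile $Q$,
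\[
\sum_{x\in A}u(x)f(Q,x)\ =\ \sum_{r=1}^m(v_r-v_{r+1})\,g(Q,U_r).
\]
The inequalities for the prefixes thus imply the inequality for $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $z_1,\dots,z_m$ be the voter's ranking in $R$, with $y=z_r$ and $x=z_{r+1}$, and let $U_s=\{z_1,\dots,z_s\}$. For $s\ne r$, the set $U_s$ is a prefix of her ranking in both profiles. Applying Lemma~\ref{lem:prefix} in both directions gives $g(R,U_s)=g(R',U_s)$ for all $s\neq r$.

For $s\notin\{r,r+1\}$, we subtract the equation for $U_{s-1}$ from the one for $U_s$ and obtain $g(R,z_s)=g(R',z_s)$. The equations for $U_{r-1}$ and $U_{r+1}$ likewise show that $g(R,\{x,y\})=g(R',\{x,y\})$. Finally, $U_{r-1}\cup\{x\}$ is a prefix of her ranking in $R'$, so Lemma~\ref{lem:prefix} implies $g(R',x)\ge g(R,x)$.
\end{proof}

\subsection*{Lemmas for Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
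Let $f$ be a strategyproof rule for $n$ voters with distortion at most $D$.\medskip

\noindent\textbf{Step 1: Reducing the number of voters.}
Let $q=\lfloor n/\ell\rfloor\ge1$, and choose $q_1,\dots,q_\ell\in\{q,q+1\}$ with sum $n$. The rule $f'$ for $\ell$ voters replaces each voter $i$ with $q_i$ copies and applies $f$.

Suppose that voter $i$ has utility function $u$ and replaces a consistent ranking with another one. We let her copies make this change one at a time. Since $f$ is strategyproof, no step increases the expected utility under $u$. Hence, $f'$ is strategyproof.

Let $\sw$ be the social welfare of the $\ell$ voters and $\sw'$ that of the $n$ copies. With $\alpha=q\ell/n$, we have $\alpha\,\sw(S)\le\sw'(S)\le2\alpha\,\sw(S)$ for every set $S$. If $T$ is the random outcome of $f'$ and $S$ is feasible, then
\[
\mathbb E[\sw(T)]\ \ge\ \frac{\mathbb E[\sw'(T)]}{2\alpha}\ \ge\ \frac{\sw'(S)}{2\alpha D}\ \ge\ \frac{\sw(S)}{2D}.
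\]
So $f'$ has distortion at most $2D$.\medskip

\noindent\textbf{Step 2: Averaging.}
Let $\pi$ be a permutation of the $\ell$ voters and $\sigma$ a cost-preserving permutation of $A$. The rule $f^{\pi,\sigma}$ renames the voters by $\pi$ and the projects by $\sigma$, applies $f'$, and maps the selected set back by $\sigma^{-1}$. Since $\sigma$ preserves $c$ and $\omega$, this renaming preserves feasibility, consistency, and social welfare. Thus, $f^{\pi,\sigma}$ is strategyproof and has distortion at most $2D$.

Let $f^*$ be the uniform mixture of all rules $f^{\pi,\sigma}$. It is strategyproof, and its distortion is at most $2D$ because expected social welfare is linear in the lottery. Since we average over the entire group of pairs $(\pi,\sigma)$, the rule $f^*$ is anonymous and cost-neutral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
(i) Let voter $i$ report an $(x,y)$-ranking. Suppose that another voter $j$ swaps two adjacent projects that do not form the pair $\{x,y\}$. Then some $z\in\{x,y\}$ is not involved in this swap. By Lemma~\ref{lem:swap}, the swap of voter $j$ leaves $g(\cdot,z)$ unchanged, both before and after voter $i$ swaps $x$ and $y$. The transfer of voter $i$ is the absolute change in $g(\cdot,z)$ caused by her own swap, so it is unaffected by the swap of voter $j$.

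Any ranking can be turned into any other by adjacent swaps of pairs on which the two rankings disagree. Hence, the transfer of voter $i$ depends on the ranking of voter $j$ only through the order of $x$ and $y$. By anonymity, it depends only on her own ranking and on the number of other voters who rank $x$ above $y$.

(ii) Let $\succ$ and $\succ'$ be $(x,y)$-rankings and let $0\le s\le n-2$. Consider a profile in which voter $1$ reports $\succ$, voter $2$ reports $\succ'$, and exactly $s$ of the remaining voters rank $x$ above $y$. We write $g_{00}$ for the value of $g(\cdot,x)$ in this profile. We write $g_{10}$, $g_{01}$, and $g_{11}$ for its value after $x$ and $y$ are swapped by voter $1$, by voter $2$, and by both, respectively. By part~(i),
\begin{align*}
\tau_{xy}(\succ,s+1)-\tau_{xy}(\succ,s)&=(g_{11}-g_{01})-(g_{10}-g_{00})\\
&=(g_{11}-g_{10})-(g_{01}-g_{00})=\tau_{xy}(\succ',s+1)-\tau_{xy}(\succ',s).
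\end{align*}
We sum this equation over $s=0,\dots,t-1$ and choose $\succ'$ such that $\tau_{xy}(\succ',0)=\mu_{xy}$. Since transfers are non-negative, we obtain
\[
\tau_{xy}(\succ,0)-\tau_{xy}(\succ,t)\ =\ \tau_{xy}(\succ',0)-\tau_{xy}(\succ',t)\ \le\ \mu_{xy}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Let $\succ$ be the common ranking in $R$, and let $Y$ be the set of projects above $x$. For $t\in\{0,\dots,n\}$, let $R_t$ be the profile in which voters $1,\dots,t$ have moved $x$ to the top and all other voters report $\succ$. Then $R_0=R$, and by anonymity we may assume that $R_1=R'$.

To get from $R_t$ to $R_{t+1}$, voter $t+1$ swaps $x$ once with each $y\in Y$. Let $\succ^y$ be her ranking right before the swap with $y$. This ranking does not depend on $t$. Exactly $t$ other voters rank $x$ above $y$ at this moment, so
\[
g(R_{t+1},x)-g(R_t,x)\ =\ \sum_{y\in Y}\tau_{xy}(\succ^y,t).
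\]
By Lemma~\ref{lem:transfer}(ii) and since all $\mu_{xy}$ are non-negative, every $t\in\{0,\dots,n-1\}$ satisfies
\[
g(R_1,x)-g(R_0,x)\ \le\ g(R_{t+1},x)-g(R_t,x)+\sum_{y\ne x}\mu_{xy}.
\]
We now average over $t$. The differences on the right-hand side add up to $g(R_n,x)-g(R_0,x)$, which is at most $\omega(x)$ because funding probabilities lie in $[0,1]$. Therefore,
\[
g(R_1,x)-g(R_0,x)\ \le\ \frac{\omega(x)}n+\sum_{y\ne x}\mu_{xy}.
\]
Dividing by $\omega(x)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
In both formats, all expensive projects have weight $1$, and all cheap projects have the same weight $\omega_C\in\{1,1/k\}$.

(i) By cost-neutrality, $\mu_{vw}$ has the same value $\mu_E$ for all $v\in C$ and $w\in E$. It also has the same value $\mu_C$ for all distinct $v,w\in C$.

Let $X$ and $Y$ be disjoint sets of projects, and let $Q$ be a unanimous profile in which the block $Y$ is directly followed by the block $X$. We let voter $1$ move the projects in $X$ past all projects in $Y$, one project at a time and starting with the highest. She then swaps each $v\in X$ exactly once with each $w\in Y$, and she makes no other swaps. All other voters rank $w$ above $v$, so the transfer of this swap is at least $\mu_{vw}$. By Lemma~\ref{lem:swap}, each swap decreases $g(\cdot,Y)$ by its transfer. Since $g(\cdot,Y)$ stays non-negative,
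\begin{equation}\label{eq:block}
\sum_{v\in X}\sum_{w\in Y}\mu_{vw}\ \le\ g(Q,Y).
\end{equation}

For $X=C$ and $Y=E$, inequalities \eqref{eq:budget} and \eqref{eq:block} give $2h\,|E|\,\mu_E\le1\le k\omega_C$. If $X$ and $Y$ are the two halves of $C$, they give $h^2\mu_C\le k\omega_C$. Consequently,
\[
\sum_{y\ne x}\mu_{xy}\ =\ |E|\,\mu_E+(2h-1)\,\mu_C\ \le\ \frac{k\omega_C}{2h}+\frac{2k\omega_C}h\ =\ \frac{5k}{2h}\,\omega(x).
\]

(ii) Let $v$ and $w$ be cheap projects such that $w$ is ranked immediately above $v$ in $R$. Let $R'$ be the profile in which all voters swap $v$ and $w$. Lemma~\ref{lem:swap} shows that $f(R,v)\le f(R',v)$, and cost-neutrality shows that $f(R',v)=f(R,w)$. Hence, the funding probabilities of the cheap projects are non-increasing along the common ranking. At least $h$ cheap projects are ranked above $x$, so $h\,f(R,x)\le f(R,C)\le k$.
\end{proof}

\subsection*{The Lemma for Theorem~\ref{thm:upper}}

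\begin{proof}[Proof of Lemma~\ref{lem:class}]
There is nothing to show if $A_k$ is empty. Otherwise, let $r_i(x)$ be the position of $x\in A_k$ when the ranking of voter $i$ is restricted to $A_k$. In both formats, the weights of any two projects in $A_k$ differ by a factor of at most $2$.\medskip

\noindent\textbf{Step 1: Implementation.}
Suppose that voter $i$ has been picked. The probabilities $\frac{\omega_k}{\omega(x)}\theta_k(r_i(x))$ lie in $[0,1]$, and their sum is at most $\sum_{r=1}^m\frac k{rH}=k$. We realize them by systematic sampling \cite{Mad49}. That is, we place consecutive half-open intervals of these lengths in $[0,k)$ and draw $\xi$ uniformly from $[0,1)$. A project is funded if its interval contains one of the points $\xi,\xi+1,\dots,\xi+k-1$. Every project is then funded with the required probability. At most $k$ projects are funded and each costs at most $1/k$, so the outcome is feasible.\medskip

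\noindent\textbf{Step 2: Strategyproofness.}
The weighted funding probabilities of $f_k$ satisfy
\[
g(R,U)\ =\ \frac{\omega_k}n\sum_{i\in N}\ \sum_{x\in U\cap A_k}\theta_k(r_i(x)).
\]
The ranking of voter $i$ only affects the $i$-th term of the outer sum. Since $\theta_k$ is non-increasing, this term is largest when the projects in $U\cap A_k$ occupy her first $|U\cap A_k|$ positions within $A_k$. This is the case whenever $U$ is a prefix of her ranking. Hence, $f_k$ is strategyproof by Lemma~\ref{lem:prefix}.\medskip

\noindent\textbf{Step 3: Social welfare.}
Let $x\in A_k$ and $r=r_i(x)$. Each of the first $r$ projects $y$ of voter $i$ within $A_k$ satisfies $u_i(y)\ge u_i(x)\,\omega(y)/\omega(x)\ge u_i(x)/2$. Her utilities sum to $1$, so $1/r\ge u_i(x)/2$. It follows that
\[
\frac{\omega_k}{\omega(x)}\,\theta_k(r)\ \ge\ \frac12\cdot\frac1r\min\left\{1,\frac kH\right\}\ \ge\ \frac k{4M_k}\,u_i(x).
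\]
Averaging over the voters gives $f_k(R,x)\ge\frac k{4M_k}\sw(x)$.

Finally, a feasible set $S$ contains fewer than $2k$ projects from $A_k$, because each of them costs more than $\frac1{2k}$. By the Cauchy--Schwarz inequality, the expected social welfare of $f_k$ is thus at least
\[
\frac k{4M_k}\sum_{x\in S\cap A_k}\sw(x)^2\ \ge\ \frac k{4M_k}\cdot\frac{\sw(S\cap A_k)^2}{2k}\ =\ \frac{\sw(S\cap A_k)^2}{8M_k}.\qedhere
\]
\end{proof}

\end{document}
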